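\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{restated}{\restatedname}
\newcommand{\restatedname}{}
\newenvironment{named}[1]{\renewcommand{\restatedname}{#1}\begin{restated}}{\end{restated}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\Cl}{Cl}
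\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Capitulation of ray classes in abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the tameness hypothesis from the abelian capitulation theorem of Gras, Kurihara, Bosca and Jaulent: ray classes capitulate for an arbitrary modulus. It follows that the ring of all real cyclotomic integers has stable range one. Moreover, strong approximation holds for all connected linear algebraic groups over the maximal abelian extension of a number field $k$ if and only if $k$ is not totally real.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a subfield of $\overline{\Q}$, with ring of integers $\cO_\Omega$. This ring has \emph{stable range one} if, whenever $a,b\in\cO_\Omega$ generate the unit ideal, some unit of $\cO_\Omega$ is congruent to $a$ modulo $b$. This never happens when $\Omega$ has finite degree $n$, because a unit congruent to $2$ modulo an odd integer $b$ forces $2^n\equiv\pm1\bmod b$. It does happen for $\Omega=\overline{\Q}$. That is one of the simplest cases of the local-global principle of Rumely \cite{Rumely}, which gives the decidability of Hilbert's tenth problem over the ring of all algebraic integers.

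For the fields in between, the behaviour of units modulo ideals is relevant to definability. Mazur, Rubin and Shlapentokh \cite{MRS} define $\Z$ in many rings $\cO_\Omega$ of infinite degree, using the scarcity of units modulo $(\varepsilon-1)^2$, where $\varepsilon$ is a unit. Their hypothesis excludes the maximal abelian extensions of number fields and the maximal real subfield of $\Q^{\ab}$. They treat abelian extensions of $\Q$ in \cite{MRS2}, by an argument involving archimedean absolute values.

To ask for a unit congruent to $a$ modulo $b$ is to ask that the ideal $(a)$ become trivial, or \emph{capitulate}, in a ray class group modulo $b$. For ordinary ideal classes, capitulation in abelian extensions is well understood. Gras \cite{Gras} studied it for absolutely abelian extensions. Kurihara \cite{Kurihara} proved that every ideal of a totally real field becomes principal after composition with a real cyclotomic field. Bosca \cite{Bosca} obtained the same conclusion for any extension $K/k$ in which an archimedean place of $k$ splits completely, using abelian extensions of $k$. Some hypothesis at infinity is needed, since the class group of $\Q^{\ab}$ is not trivial (see Brumer \cite{Brumer}). Finally, Jaulent \cite{Jaulent} extended Bosca's theorem to tame ray class groups, that is, to square-free moduli. These results leave open the following question.
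\bigskip

\noindent\textbf{Question}: Do the ray classes of an arbitrary modulus capitulate in abelian extensions? In particular, does the ring of all real cyclotomic integers have stable range one?
\bigskip

We answer both parts positively. Our ray class groups include positivity at every real place.

\begin{named}{Theorem \ref{T:capitulation}}
Let $K/k$ be an extension of number fields in which some archimedean place of $k$ splits completely. Let $\fm$ be a non-zero ideal of $\cO_K$. Then there is a finite abelian extension $F/k$ such that the map $\Cl_\fm(K)\to\Cl_\fm(KF)$ is trivial. Moreover, any given finite set of places of $k$ can be required to split completely in $F$.
\end{named}

Allowing every modulus turns capitulation into an approximation theorem. In Theorem~\ref{T:stablerange} we deduce that the real cyclotomic integers have stable range one, and that the integers of $k^{\ab}$ have stable range one exactly when $k$ is not totally real. We then pass from $\Gm$ to arbitrary groups.

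\begin{named}{Theorem \ref{T:approximation}}
Let $k$ be a number field.
\begin{enumerate}
\item If $k$ is not totally real and $k^{\ab}\subseteq\Omega\subseteq\overline{\Q}$, then every connected linear algebraic group over $\Omega$ satisfies strong approximation.
\item If $k$ is totally real, then $\Gm$ does not satisfy strong approximation over $k^{\ab}$.
\end{enumerate}
\end{named}

In contrast with the case of number fields, the group in (1) need not be simply connected. We obtain Rumely's principle over these fields for the smooth affine varieties that contain such a group as a dense open subset (Corollary~\ref{C:rumely}). We do not prove it for arbitrary varieties, and we make no claim about the decidability of $\cO_{k^{\ab}}$.

To prove Theorem~\ref{T:capitulation}, we start from Bosca's method, which Jaulent also uses. A class of $p$-power order is represented by a prime $\fq_1$ that is totally ramified in a cyclic extension of degree $p^n$, say $\fq_1=\fQ^{p^n}$. If few units are norms from this extension, then the order of the class of $\fQ$ is bounded independently of $n$, and so $\fq_1$ capitulates. For a general modulus such a prime need not exist. Indeed, its norm must be congruent to $1$ modulo $p^n$, while a class modulo a power of $p$ already constrains the norm. Our new step is a preliminary abelian extension, split at the modulus, which removes this obstruction together with those coming from $k$ (Lemma~\ref{L:basechange}). The class still constrains the power residue symbols of the units at $\fq_1$. However, these symbols can vary in a $p$-adic open set, and this is enough (Lemma~\ref{L:unobstructed}).

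In Section~\ref{S:examples} we give applications to signs of units, to the formula of \cite{MRS}, and to lattices over orders.

\section{Notations}

All number fields lie in $\overline{\Q}$. An archimedean place $v$ of $k$ \emph{splits completely} in an algebraic extension if $v$ is complex, or if $v$ is real and all the places above $v$ are real.

Let $K$ be a number field, $\fm$ a non-zero ideal of $\cO_K$, and $L$ a finite extension of $K$. We denote by $L_\fm$ the group of $x\in L^*$ that are positive at every real place and lie in $1+\fm\cO_{L_w}$ for every place $w$ dividing $\fm$. We set $E_\fm(L)=\cO_L^*\cap L_\fm$. We denote by $I_\fm(L)$ the group of fractional ideals of $L$ prime to $\fm$, and by $P_\fm(L)$ the subgroup of ideals $(x)$ with $x\in L_\fm$. Finally,
\[
\Cl_\fm(L)=I_\fm(L)/P_\fm(L),
\]
and $H_\fm(L)$ is the corresponding ray class field. We identify $\Cl_\fm(L)$ with $\Gal(H_\fm(L)/L)$ by the Artin map. A class of $\Cl_\fm(K)$ \emph{capitulates} in $L$ if its image in $\Cl_\fm(L)$, under extension of ideals, is trivial.

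For a prime number $p$, we fix primitive $p^n$th roots of unity $\zeta_n$ with $\zeta_{n+1}^p=\zeta_n$.

\section{Some preliminaries}

The first lemma provides all the abelian extensions that we need.

\begin{lemma}\label{L:cyclic}
Let $S$ be a finite set of places of a number field $k$, containing the archimedean places, such that the ring of $S$-integers is principal. Let $\fq\notin S$ be a prime of $k$ such that $N\fq\equiv1\bmod p^n$ and every $S$-unit is a $p^n$th power modulo $\fq$. Then there is a cyclic extension $F/k$ of degree $p^n$ which is totally ramified at $\fq$, unramified elsewhere, and completely split at $S$.
\end{lemma}

\begin{proof}
Let $J_S$ be the group of id\`eles of $k$ that are units outside $S$. Since the $S$-class group is trivial, the id\`ele class group is the quotient of $J_S$ by the $S$-units. Reduction of the component at $\fq$ gives a continuous surjection
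\[
J_S\longrightarrow(\cO_k/\fq)^*/\bigl((\cO_k/\fq)^*\bigr)^{p^n}\simeq\Z/p^n\Z,
\]
which is trivial on the $S$-units. Let $F$ be the associated class field. The map is onto on the local units at $\fq$. It is trivial on the local units at every other finite place, and on $k_w^*$ for $w\in S$. So $F$ has the required properties.
\end{proof}

Let $M$ be a number field and $\Gamma$ a finitely generated subgroup of $M^*$. The Kummer map
\[
\kappa\colon\Gal(\overline{\Q}/M(\mu_{p^\infty}))\longrightarrow\Hom(\Gamma,\Z_p)
\]
is the continuous homomorphism defined by $\gamma(y)/y=\zeta_n^{\kappa(\gamma)(x)}$ whenever $y^{p^n}=x\in\Gamma$. The following fact is classical.

\begin{lemma}\label{L:kummer}
The image of $\kappa$ is open.
\end{lemma}

\begin{proof}
The image is a closed subgroup, hence a $\Z_p$-submodule. If it is not open, it annihilates an element $x\in\Gamma\otimes\Z_p$ of infinite order. As $M^*$ is free abelian modulo torsion, the image of $x$ in
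\[
\varprojlim M^*/(M^*)^{p^n}=H^1(M,\Z_p(1))
\]
has infinite order. Its restriction to $M(\mu_{p^\infty})$ is zero, so it comes from $H^1(G,\Z_p(1))$, where $G=\Gal(M(\mu_{p^\infty})/M)$. Let $\chi$ be the cyclotomic character. Since $G$ is abelian, this cohomology group is killed by $\chi(\tau)-1$ for every $\tau\in G$. Taking $\tau\neq1$, we get a contradiction.
\end{proof}

The next lemma is the only place where the hypothesis at infinity is used.

\begin{lemma}\label{L:determinant}
Let $K/k$ be an extension of number fields of degree $d$, in which an archimedean place $v$ of $k$ splits completely. Let $\tK$ be its Galois closure, and $\sigma_1,\dots,\sigma_d\colon K\to\tK$ the $k$-embeddings. Let $\fm$ be a non-zero ideal of $\cO_K$ and $\Gamma_0$ a finitely generated subgroup of $k^*$. Set $\Gamma=\cO_{\tK}^*\Gamma_0$. Then there are $\varepsilon_1,\dots,\varepsilon_{d-1}\in E_\fm(K)$ such that the function
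\[
D(\psi)=\det\bigl(\psi(\sigma_j\varepsilon_i)\bigr)_{1\le i,j\le d-1}
\]
does not vanish identically on any non-empty open subset of $\Hom(\Gamma/\Gamma_0,\Z_p)$.
\end{lemma}

\begin{proof}
If $d=1$, then $D=1$. In general, fix an embedding $\iota\colon\tK\to\C$ inducing $v$. The embeddings $\iota\sigma_j$ define $d$ distinct places of $K$, all with the same local degree. Indeed, if $v$ is real they are all real. If $v$ is complex they have the same non-real restriction to $k$, so no two of them are complex conjugates.

The group $E_\fm(K)$ has finite index in $\cO_K^*$. By Dirichlet's unit theorem, the real span of the vectors $(\log|\iota\sigma_j\varepsilon|)_{1\le j\le d}$, for $\varepsilon\in E_\fm(K)$, contains the hyperplane $V\subset\R^d$ of vectors with sum zero.

Consider the homomorphism $\lambda\colon\Gamma/\Gamma_0\to\R$ given by
\[
\lambda(x)=\log|\iota x|-\frac{1}{[\tK:k]}\log|\iota N_{\tK/k}(x)|.
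\]
For $\varepsilon\in E_\fm(K)$, the vector $(\lambda(\sigma_j\varepsilon))_j$ is the orthogonal projection of $(\log|\iota\sigma_j\varepsilon|)_j$ on $V$. These projections span $V$, so we can choose the $\varepsilon_i$ with $\det(\lambda(\sigma_j\varepsilon_i))_{i,j\le d-1}\neq0$.

Now $D(\psi)$ is a polynomial with integer coefficients in the values of $\psi$ on a basis of $\Gamma/\Gamma_0$ modulo torsion. It does not vanish at $\lambda$, so it is a non-zero polynomial. The lemma follows.
\end{proof}

\section{Ambiguous ray classes}

In this section $L/K$ is a cyclic extension of degree $q$, with group $G$, and $\fm$ is a non-zero ideal of $\cO_K$. We assume the following.
\begin{itemize}
\item The archimedean places of $K$ and the places dividing $\fm$ split completely in $L$.
\item Exactly $d$ primes of $K$ ramify in $L$, and they are totally ramified.
\end{itemize}
We need a version of Chevalley's computation of ambiguous classes, which we prove for completeness.

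\begin{lemma}\label{L:H90}
We have $L_\fm^G=K_\fm$ and $H^1(G,L_\fm)=0$.
\end{lemma}

\begin{proof}
Set
\[
W(L)=\prod_{w\text{ real}}\R^*/\R_{>0}\times\prod_{w\mid\fm}L_w^*/(1+\fm\cO_{L_w}),
\]
and define $W(K)$ in the same way. By weak approximation, the sequence
\[
1\to L_\fm\to L^*\to W(L)\to1
\]
is exact. As the places involved split completely, $W(L)^G=W(K)$. The map $K^*\to W(K)$ is onto, with kernel $K_\fm$. Hence $L_\fm^G=K_\fm$, and $H^1(G,L_\fm)$ embeds in $H^1(G,L^*)=0$.
\end{proof}

\begin{lemma}\label{L:ambiguous}
The image of $I_\fm(L)^G$ in $\Cl_\fm(L)$ has order
\[
\frac{|\Cl_\fm(K)|\,q^{d-1}}{[E_\fm(K):N_{L/K}E_\fm(L)]}.
\]
\end{lemma}

\begin{proof}
The group $I_\fm(L)^G$ is generated by $I_\fm(K)$ and the $d$ ramified primes. Therefore
\begin{equation}\label{E:index1}
[I_\fm(L)^G:P_\fm(K)]=|\Cl_\fm(K)|\,q^d.
\end{equation}
Lemma~\ref{L:H90} and the exact sequence $1\to E_\fm(L)\to L_\fm\to P_\fm(L)\to1$ give
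\[
P_\fm(L)^G/P_\fm(K)\simeq H^1(G,E_\fm(L)).
\]
Since the archimedean places split, the Herbrand quotient $|\widehat H^0|/|H^1|$ of $\cO_L^*$ is $1/q$. Its submodule $E_\fm(L)$ has finite index, so it has the same Herbrand quotient. Hence
\begin{equation}\label{E:index2}
[P_\fm(L)^G:P_\fm(K)]=q\,[E_\fm(K):N_{L/K}E_\fm(L)].
\end{equation}
The image in the statement is $I_\fm(L)^G/P_\fm(L)^G$, so we conclude by dividing \eqref{E:index1} by \eqref{E:index2}.
\end{proof}

\section{Capitulation for an arbitrary modulus}

\begin{notation}\label{N:setting}
Let $K/k$ be an extension of number fields of degree $d$, in which some archimedean place of $k$ splits completely, and let $\tK$ be its Galois closure. Let $\fm$ be a non-zero ideal of $\cO_K$ and $p$ a prime number. Let $S$ be a finite set of places of $k$ such that:
\begin{itemize}
\item $S$ contains the archimedean places, the places above $p$, and the places below the prime factors of $\fm$;
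\item the ring of $S$-integers of $k$ is principal.
\end{itemize}
Denote by $\Gamma_0$ the group of $S$-units of $k$, and set
\[
\Theta=k\bigl(\mu_{p^\infty},\Gamma_0^{1/p^\infty}\bigr).
\]
This is a Galois extension of $k$, unramified outside $S$, which does not depend on $K$. We say that a class $c\in\Cl_\fm(K)$ is \emph{unobstructed} if it acts trivially on $H_\fm(K)\cap\tK\Theta$.
\end{notation}

Note that $S$ is not required to contain the primes that ramify in $K$.

\begin{lemma}\label{L:unobstructed}
Let $c\in\Cl_\fm(K)$ be an unobstructed class whose order is a power of $p$. Then there is a cyclic extension $F/k$, completely split at $S$, such that $c$ capitulates in $KF$.
\end{lemma}

\begin{proof}
Set $H=H_\fm(K)$. Let $\Gamma$, $\sigma_j$, $\varepsilon_i$ and $D$ be as in Lemma~\ref{L:determinant}, and let $\kappa$ be the Kummer map of $\Gamma\subset\tK^*$.

We first choose a Galois element. As $c$ is unobstructed, the set
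\[
X=\{\gamma\in\Gal(\overline{\Q}/\tK\Theta)\mid\gamma|_H=c\}
\]
is not empty. It is a coset of $\Gal(\overline{\Q}/H\tK\Theta)$. This subgroup consists of the elements $\gamma\in\Gal(\overline{\Q}/H\tK(\mu_{p^\infty}))$ such that $\kappa(\gamma)$ vanishes on $\Gamma_0$. By Lemma~\ref{L:kummer}, applied to $M=H\tK$, the set $\kappa(X)$ is therefore a non-empty open subset of $\Hom(\Gamma/\Gamma_0,\Z_p)$. By Lemma~\ref{L:determinant}, we can fix $\gamma\in X$ such that $\psi=\kappa(\gamma)$ satisfies $D(\psi)\neq0$. Let $s$ be the $p$-adic valuation of $D(\psi)$, and fix $n$ such that
\begin{equation}\label{E:choicen}
p^n>p^s\,|\Cl_\fm(K)|.
\end{equation}

We now choose a prime. Let $B$ be a finite Galois extension of $k$ containing $H$ and $\tK(\mu_{p^n},\Gamma^{1/p^n})$. By Chebotarev's theorem there is a prime $\fP$ of $B$, unramified over $k$ and not above $S$, whose Frobenius element over $k$ is $\gamma|_B$. Let $\fq$ and $\fq_1$ be the primes of $k$ and $K$ below $\fP$.

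The element $\gamma$ is trivial on the Galois extension $\tK(\mu_{p^n},\Gamma_0^{1/p^n})$ of $k$, so $\fq$ splits completely in it. This has two consequences. First, $\gamma|_B$ is also the Frobenius element of $\fP$ over $K$, so $\fq_1$ lies in the class $c$. Second, Lemma~\ref{L:cyclic} applies to $\fq$ and gives a field $F$.

Set $L=KF$. The extension $L/K$ is cyclic of degree $p^n$. It is totally ramified at the $d$ primes above $\fq$, unramified elsewhere, and completely split above $S$. So Lemma~\ref{L:ambiguous} applies.

Next we show that few units are norms. Consider the homomorphism
\[
\Psi\colon E_\fm(K)\to(\Z/p^n\Z)^{d-1},\qquad\varepsilon\mapsto\bigl(\psi(\sigma_j\varepsilon)\bigr)_{1\le j\le d-1}.
\]
The vectors $\Psi(\varepsilon_i)$ generate a subgroup of index at most $p^s$. Set $f=(N\fq-1)/p^n$. By the definition of the Frobenius element,
\begin{equation}\label{E:symbol}
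x^f\equiv\zeta_n^{\psi(x)}\pmod\fP\qquad\text{for all }x\in\Gamma.
\end{equation}
Let $\varepsilon=N_{L/K}(\eta)$, with $\eta\in E_\fm(L)$. Each prime of $L$ above $\fq$ is totally ramified over $K$ and has residue field $\cO_k/\fq$. Modulo such a prime we have $\varepsilon\equiv\eta^{p^n}$, and so $\varepsilon^f\equiv1$. It follows that $(\sigma_j\varepsilon)^f\equiv1\pmod\fP$ for all $j$. Since $\fP$ does not divide $p$, we get $\Psi(\varepsilon)=0$ from \eqref{E:symbol}. Therefore
\[
[E_\fm(K):N_{L/K}E_\fm(L)]\ge p^{n(d-1)-s}.
\]

Finally, write $\fq_1\cO_L=\fQ^{p^n}$. The ideal $\fQ$ is invariant under $\Gal(L/K)$. By Lemma~\ref{L:ambiguous} and \eqref{E:choicen}, its class in $\Cl_\fm(L)$ has order at most $p^s|\Cl_\fm(K)|<p^n$. Hence the class of $\fQ^{p^n}$ has order prime to $p$. This class is the image of $c$, whose order is a power of $p$. So it is trivial.
\end{proof}

The following lemma removes the obstruction. It is important that $S$, and hence $\Theta$, is the same before and after the extension.

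\begin{lemma}\label{L:basechange}
Assume that $S$ also contains the primes of $k$ that ramify in $K$. Let $c\in\Cl_\fm(K)$ be of order $p^a$, with $a\ge1$. Then there is a cyclic extension $F'/k$, completely split at $S$, such that the image of $c$ in $\Cl_\fm(KF')$ is unobstructed for the same set $S$.
\end{lemma}

\begin{proof}
Choose a prime $\fq'\notin S$ of $k$ that splits completely in $k(\mu_{p^a},\Gamma_0^{1/p^a})$. Let $F'$ be the extension of degree $p^a$ given by Lemma~\ref{L:cyclic}, and set $K'=KF'$. The extension $K'/k$, the ideal $\fm\cO_{K'}$ and the set $S$ satisfy the conditions of Notation~\ref{N:setting}. The Galois closure of $K'/k$ is $\tK F'$.

Set $\Sigma=\tK\Theta$. We must show that the image of $c$ acts trivially on
\[
M'=H_\fm(K')\cap\Sigma K'.
\]
The extension $\Sigma/K$ is Galois and unramified outside the places above $S$. The extension $K'/K$ has degree $p^a$ and is totally ramified above $\fq'$. Hence $\Sigma\cap K'=K$, and restriction gives an isomorphism
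\[
\Gal(\Sigma K'/K')\simeq\Gal(\Sigma/K).
\]
Thus $M'=MK'$ for a finite abelian extension $M/K$ contained in $\Sigma$, and restriction identifies $\Gal(M'/K')$ with $\Gal(M/K)$.

We claim that $M\subseteq H_\fm(K)$. Let $w$ be a finite place of $K$. If $w$ is not above $S$, then it is unramified in $M$. If $w$ is above $S$, then it splits completely in $K'$. So the completion of $M/K$ at $w$ is isomorphic to the completion of $M'/K'$ at a place above $w$. The conductor of the latter divides $\fm\cO_{K_w}$, as $M'\subseteq H_\fm(K')$. There is no condition to check at the real places, and the claim follows.

Let $\fa\in I_\fm(K)$ represent $c$. The restriction to $M$ of the Artin symbol of $\fa\cO_{K'}$ is the Artin symbol of
\[
N_{K'/K}(\fa\cO_{K'})=\fa^{p^a}.
\]
It is trivial, because $\fa^{p^a}\in P_\fm(K)$ and $M\subseteq H_\fm(K)$. Therefore $\fa\cO_{K'}$ acts trivially on $M'$.
\end{proof}

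\begin{theorem}\label{T:capitulation}
Let $K/k$ be an extension of number fields in which some archimedean place of $k$ splits completely. Let $\fm$ be a non-zero ideal of $\cO_K$. Then there is a finite abelian extension $F/k$ such that the map $\Cl_\fm(K)\to\Cl_\fm(KF)$ is trivial. Moreover, any given finite set of places of $k$ can be required to split completely in $F$.
\end{theorem}

\begin{proof}
Let $c\neq1$ be a class whose order is a power of a prime $p$. Choose $S$ as in Notation~\ref{N:setting}, containing the given places and the primes that ramify in $K$. Let $F'$ be given by Lemma~\ref{L:basechange}. Apply Lemma~\ref{L:unobstructed} to $KF'/k$ and to the image of $c$. We obtain a cyclic extension $F''/k$, completely split at $S$, such that $c$ capitulates in $KF'F''$.

The classes of prime power order generate the finite group $\Cl_\fm(K)$. So we can take for $F$ the compositum of the fields $F'F''$ attached to them.
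\end{proof}

\begin{corollary}\label{C:units}
Let $K/k$, $\fm$ and $F$ be as in Theorem~\textup{\ref{T:capitulation}}. Let $a\in\cO_K$ be non-zero and prime to $\fm$. Then $KF$ has a unit $u$ such that $u\equiv a\bmod\fm\cO_{KF}$ and $u/a$ is positive at every real place.
\end{corollary}

\begin{proof}
We have $a\cO_{KF}=(x)$ for some $x\in(KF)_\fm$. Take $u=a/x$.
\end{proof}

\section{Determination of the stable range}

For a number field $k$, denote by $k^{\ab,+}$ the maximal abelian extension of $k$ in which all archimedean places split completely. Thus $\Q^{\ab,+}$ is the field of all real cyclotomic numbers.

\begin{theorem}\label{T:stablerange}
Let $k$ be a number field.
\begin{enumerate}
\item Let $k^{\ab,+}\subseteq\Omega\subseteq\overline{\Q}$. If some archimedean place of $k$ splits completely in $\Omega$, then $\cO_\Omega$ has stable range one.
\item If $k$ is totally real and $\Omega$ is a finite extension of $k^{\ab}$, then $\cO_\Omega$ does not have stable range one.
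\end{enumerate}
In particular, the integers of $\Q^{\ab,+}$ have stable range one, and the integers of $k^{\ab}$ have stable range one if and only if $k$ is not totally real.
\end{theorem}

\begin{proof}
(1) Let $a,b\in\cO_\Omega$ generate the unit ideal. The case $ab=0$ is clear. Otherwise, choose a number field $K$, with $k\subseteq K\subseteq\Omega$, such that $a,b$ are coprime elements of $\cO_K$. Apply Corollary~\ref{C:units} with $\fm=b\cO_K$, requiring the archimedean places of $k$ to split in $F$. Then $KF\subseteq\Omega$, and we get a unit congruent to $a$ modulo $b$.

(2) Set $n=[\Omega:k^{\ab}]$ and $r=[k:\Q]$. Let $p$ be an odd prime not dividing $n$, and let $i=\sqrt{-1}\in k^{\ab}$. We show that no unit $u$ of $\cO_\Omega$ satisfies
\begin{equation}\label{E:nounit}
u\equiv1+pi\pmod{p^2}.
\end{equation}
Otherwise, the norm $u_1$ of $u$ to $k^{\ab}$ is a unit congruent to $1+npi$ modulo $p^2$.

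Let $c_1,\dots,c_r\in\Gal(k^{\ab}/k)$ be the complex conjugations attached to the real places of $k$, and set
\[
z=u_1^{(1-c_1)\cdots(1-c_r)}.
\]
The $c_j$ commute, so for each $j$ we can write $z=y/c_j(y)$. Hence $z$ has absolute value $1$ under every embedding of $k^{\ab}$ in $\C$. By Kronecker's theorem, $z$ is a root of unity. Each $c_j$ sends $i$ to $-i$, so
\[
z\equiv1+2^rnpi\pmod{p^2}.
\]
Then $(z-1)/p$ is a non-zero algebraic integer whose conjugates all have absolute value at most $2/p<1$; a contradiction.
\end{proof}

\section{Strong approximation}

\begin{notation}
For a subfield $\Omega$ of $\overline{\Q}$, set $\A_\Omega=\Omega\otimes\widehat\Z$ and $\widehat\cO_\Omega=\cO_\Omega\otimes\widehat\Z$. The ring $\A_\Omega$ is the union of the rings of finite ad\`eles of the number fields contained in $\Omega$. Each of its elements has a non-zero integer multiple in $\widehat\cO_\Omega$. So the subgroups $N\widehat\cO_\Omega$, for $N\ge1$, form a basis of neighbourhoods of $0$ for a ring topology.

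For an affine variety $X$ over $\Omega$, the set $X(\A_\Omega)$ inherits a topology, and morphisms induce continuous maps. We say that $X$ satisfies \emph{strong approximation} if $X(\Omega)$ is dense in $X(\A_\Omega)$. Affine spaces satisfy it, by the Chinese remainder theorem.

Let $G$ be a linear algebraic group defined over a number field $F\subseteq\Omega$. For a finite place $w$ of $F$ and $g\in G(F_w)$, denote by $[g]_w\in G(\A_\Omega)$ the ad\`ele with component $g$ at $w$ and $1$ at the other places of $F$.
\end{notation}

\begin{lemma}\label{L:local}
Let $G$ be a linear algebraic group defined over a number field $F_0\subseteq\Omega$. Assume that the closure of $G(\Omega)$ contains $[g]_w$ for every number field $F$ with $F_0\subseteq F\subseteq\Omega$, every finite place $w$ of $F$, and every $g\in G(F_w)$. Then $G$ satisfies strong approximation over $\Omega$.
\end{lemma}

\begin{proof}
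Embed $G$ in some $\mathrm{SL}_m$ over $F_0$. Let $g=(g_w)\in G(\A_F)$ and $N\ge1$. Let $\Sigma$ be the finite set of places $w$ that divide $N$ or at which $g_w$ is not integral. The matrices $g$ and $\prod_{w\in\Sigma}[g_w]_w$ differ by a matrix with entries in $N\widehat\cO_\Omega$. The product belongs to the closure of $G(\Omega)$, which is a subgroup. As $N$ is arbitrary, so does $g$.
\end{proof}

We use the following facts (see Steinberg \cite{Steinberg} and Serre \cite[II.3 and III.2]{Serre}). An algebraic extension of $\Q$ or of $\Q_p$ that contains all roots of unity has dimension at most $1$. Over a perfect field of dimension at most $1$, every torsor under a connected linear group has a point, and every connected reductive group has a Borel subgroup.

\begin{lemma}\label{L:tori}
Let $k$ be a number field with a complex place, and $k^{\ab}\subseteq\Omega\subseteq\overline{\Q}$. Then every torus over $\Omega$ satisfies strong approximation.
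\end{lemma}

\begin{proof}
We begin with $\Gm$. Let $a$ be a finite id\`ele of a number field $K$, with $k\subseteq K\subseteq\Omega$, and let $N\ge1$. Denote by $U_N(K)$ the group of units of $\widehat\cO_K$ congruent to $1$ modulo $N$. The group $\A_K^*/K^*U_N(K)$ is a quotient of $\Cl_{(N)}(K)$, compatibly with field extensions. A complex place always splits completely, so Theorem~\ref{T:capitulation} gives a number field $L$, with $K\subseteq L\subseteq\Omega$, such that $a\in L^*U_N(L)$. Hence $\Omega^*$ is dense in $\A_\Omega^*$.

Let $\Omega'$ be a finite extension of $\Omega$, with a basis $(e_j)$ of algebraic integers. Using the dual basis for the trace, we find an integer $N\ge1$ with $N\cO_{\Omega'}\subseteq\bigoplus_j\cO_\Omega e_j$. So $\A_{\Omega'}=\bigoplus_j\A_\Omega e_j$ as topological groups. The previous paragraph, applied to $\Omega'$, shows that the Weil restriction $R_{\Omega'/\Omega}\Gm$ satisfies strong approximation over $\Omega$.

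Now let $T$ be a torus, split by $\Omega'$, and set $P=R_{\Omega'/\Omega}T_{\Omega'}$. It is a power of $R_{\Omega'/\Omega}\Gm$, so it satisfies strong approximation. Over $\overline{\Q}$, the norm $\nu\colon P\to T$ is the product map from a power of $T$ to $T$. Hence it is onto, and its kernel is a torus $T_1$. Choose a number field $F_0\subseteq\Omega$ over which all these objects are defined.

Let $F$ and $w$ be as in Lemma~\ref{L:local}, and let $t\in T(F_w)$. The fibre $\nu^{-1}(t)$ is a $T_1$-torsor, so it has a point over $F_w(\mu_m)$ for some $m$. The field $F(\mu_m)$ is contained in $\Omega$, and all its completions above $w$ are isomorphic to $F_w(\mu_m)$ over $F_w$. Therefore $[t]_w\in\nu(P(\A_\Omega))$. By continuity, $[t]_w$ is in the closure of $\nu(P(\Omega))\subseteq T(\Omega)$. We conclude by Lemma~\ref{L:local}.
\end{proof}

\begin{theorem}\label{T:approximation}
Let $k$ be a number field.
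\begin{enumerate}
\item If $k$ is not totally real and $k^{\ab}\subseteq\Omega\subseteq\overline{\Q}$, then every connected linear algebraic group over $\Omega$ satisfies strong approximation.
\item If $k$ is totally real, then $\Gm$ does not satisfy strong approximation over $k^{\ab}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $G$ be such a group, with unipotent radical $U$. A Levi subgroup of $G$ has a Borel subgroup over $\Omega$. Let $T$ be a maximal torus of this Borel subgroup, $U^+$ its unipotent radical, and $U^-$ the unipotent radical of the opposite Borel subgroup. The product map
\[
U\times U^-\times T\times U^+\longrightarrow G
\]
is an isomorphism onto a dense open subset $C$ of $G$. The three unipotent groups are isomorphic to affine spaces. Together with Lemma~\ref{L:tori}, this shows that the closure of $G(\Omega)$ contains the adelic points of the four factors.

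Choose $F_0\subseteq\Omega$ over which all these objects are defined. Let $F$ and $w$ be as in Lemma~\ref{L:local}, and let $g\in G(F_w)$. The set $G(F_w)$ is Zariski dense in $G$, so it meets $C\cap gC$. Thus $g=g_1g_2^{-1}$ with $g_1,g_2\in C(F_w)$. It follows that $[g]_w$ is a product of adelic points of the four factors, so it lies in the closure of $G(\Omega)$. We conclude by Lemma~\ref{L:local}.

(2) Consider the finite id\`ele of $\Q(i)$ equal to $1+3i$ at the place above $3$, and to $1$ elsewhere. An element of $k^{\ab}$ close enough to it, for the topology of $\Gm(\A_{k^{\ab}})$, would be a unit satisfying \eqref{E:nounit} with $p=3$. We have seen that no such unit exists.
\end{proof}

\begin{corollary}\label{C:rumely}
Let $\Omega$ be as in Theorem~\textup{\ref{T:approximation}(1)}. Let $X$ be a smooth closed subvariety of an affine space over $\Omega$. Assume that $X$ has a dense open subset isomorphic to a connected linear algebraic group. Then $X$ satisfies strong approximation. In particular, if $X$ has a point with coordinates in $\widehat\cO_\Omega$, then it has a point with coordinates in $\cO_\Omega$.
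\end{corollary}

\begin{proof}
Let $j\colon G\to X$ be the open immersion. Let $x\in X(\A_F)$, where $F\subseteq\Omega$ is a number field over which $j$ is defined, and let $N\ge1$. Let $\Sigma$ be the finite set of places of $F$ that divide $N$, or at which $x$ or $j(1)$ is not integral.

As $X$ is smooth, $j(G(F_w))$ is dense in $X(F_w)$. For $w\in\Sigma$, choose $g_w\in G(F_w)$ such that $j(g_w)-x_w$ has coordinates in $N\cO_{F_w}$. For $w\notin\Sigma$, set $g_w=1$. Then $j(g)-x$ has coordinates in $N\widehat\cO_\Omega$. By Theorem~\ref{T:approximation}, $j(g)$ is in the closure of $X(\Omega)$, and therefore so is $x$. The last statement follows, since $\widehat\cO_\Omega$ is open and $\Omega\cap\widehat\cO_\Omega=\cO_\Omega$.
\end{proof}

\section{Examples}\label{S:examples}

Our first example uses the positivity conditions in $\Cl_\fm$.

\begin{corollary}
Let $K$ be a totally real number field, and choose a sign for each real place of $K$. Then there are a real abelian number field $F$ and a unit of $KF$ whose sign at each place is the sign chosen for the place below it.
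\end{corollary}

\begin{proof}
Choose $a\in\cO_K$ with the given signs. Apply Corollary~\ref{C:units} with $k=\Q$ and $\fm=\cO_K$, requiring the real place of $\Q$ to split in $F$.
\end{proof}

\begin{remark}
In \cite{MRS}, the ring $\Z$ is recovered from the set of $x\in\cO_\Omega$ such that, for every unit $\varepsilon\neq1$, there is a unit $\delta$ with
\[
\delta\equiv1+(\varepsilon-1)x\pmod{(\varepsilon-1)^2}.
\]
The right-hand side is prime to the modulus. So, for all the fields of Theorem~\ref{T:stablerange}(1), this set is the whole ring $\cO_\Omega$. This applies in particular to $\Q^{\ab,+}$ and to $\Q(i)^{\ab}$. The modulus here is a square, so the tame case would not suffice.
\end{remark}

Lattices that are everywhere locally isomorphic are known to become isomorphic over the integers of some number field (see Estes and Guralnick \cite{EG}). Our last example shows that this field can be taken abelian over $\Q(i)$.

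\begin{corollary}
Let $\Lambda$ be a ring that is finitely generated as a $\Z$-module. Let $M$ and $M'$ be $\Lambda$-modules, free of finite rank over $\Z$, such that $M\otimes\Z_p\simeq M'\otimes\Z_p$ for every prime $p$. Let $k$ be a number field that is not totally real. Then there is a finite abelian extension $F/k$ such that $M\otimes\cO_F$ and $M'\otimes\cO_F$ are isomorphic $\Lambda\otimes\cO_F$-modules.
\end{corollary}

\begin{proof}
By the Noether--Deuring theorem, we can view $M$ and $M'$ as lattices in the same $\Lambda\otimes\Q$-module $V$. The automorphism group $G$ of $V$ is the unit group of a finite-dimensional algebra, so it is connected. By hypothesis, there is $g\in G(\A_\Q)$ with $g(M\otimes\widehat\Z)=M'\otimes\widehat\Z$.

Set $\Omega=k^{\ab}$. The stabilizer of $M\otimes\widehat\cO_\Omega$ in $G(\A_\Omega)$ is open. By Theorem~\ref{T:approximation}, it contains $\gamma^{-1}g$ for some $\gamma\in G(F)$, where $F/k$ is finite and abelian. Then the lattices $\gamma(M\otimes\cO_F)$ and $M'\otimes\cO_F$ have the same completion at every finite place of $F$. Hence they are equal.
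\end{proof}

\end{document}
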